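\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\Mye}{\mathrm{Mye}}

\title{The Competition Complexity of Dynamic Auctions via a Harmonic Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many buyers must be added to a market of $n$ before repeated second price auctions earn as much as the optimal dynamic auction? Liu and Psomas showed that, under a monotone hazard rate assumption, the answer lies between $(e-1)n$ and $3n$. They also showed that one added buyer secures a $\frac1e$ fraction of the optimum, and that no added buyer is needed for a $\frac13$ fraction.

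We give a short proof of these results, both for correlated stages and for independent stages of which one is only regular. It rests on two classical facts, each read off from the same integral: the $\ell$-th buyer raises welfare by a $\frac1\ell$ share of the buyers' surplus, and that surplus does not grow with $\ell$. Summing over $\ell$ gives all three guarantees at once, and in fact the exact number of buyers needed for every approximation factor. A direct reduction to a one-shot auction replaces the duality argument.
\end{abstract}

\section{Introduction}

A seller offers $m$ items, one per stage, to the same $n$ buyers, who learn their value for an item only when its stage arrives. The optimal mechanism may tie the stages together in complicated ways, and it depends on the whole prior. A second price auction in every stage uses no prior at all. In the spirit of Bulow and Klemperer~\cite{BK}, one may ask: \emph{how many more buyers does the simple auction need in order to catch up?} This number is the \emph{Competition Complexity}~\cite{Eden}. Liu and Psomas~\cite{LP} bounded it as follows.

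\begin{inftheorem}[\cite{LP}]
Suppose every stage distribution has monotone hazard rate (MHR), with any correlation across stages. Then (1) $3n$ extra buyers suffice to match the optimal dynamic revenue, and $(e-1)n$ can be necessary; (2) one extra buyer suffices for a $\frac1e$ fraction of it; (3) for $n\ge2$, no extra buyer is needed for a $\frac13$ fraction. For independent stages and ex-post individually rational mechanisms, the same holds when one stage is merely regular.
\end{inftheorem}

The original proof treats the three guarantees by three different methods, and it handles the regular stage by Lagrangian duality. Later proofs of the inequality behind (1) show that the exponential distribution is the worst case by analyzing where two distributions of order statistics cross~\cite{BCFLW,LAO}.

Our proof is an accounting argument. Let $S_\ell$ be the buyers' total expected surplus in a second price auction with $\ell$ buyers. The $\ell$-th buyer adds $S_\ell/\ell$ to expected welfare, and under MHR the sequence $S_\ell$ is non-increasing. So growing the market from $n$ to $N$ buyers creates at least
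\[
\Big(\frac1{n+1}+\dots+\frac1N\Big)S_N
\]
in new welfare, while the buyers keep only $S_N$. Once the sum in parentheses reaches $1$, which happens near $N=en$, the seller's revenue covers the entire welfare of the original market. The same inequality, applied before the sum reaches $1$, gives (2) and (3).

\begin{example}\label{ex}
Let values be exponential with mean $1$, and write $H_\ell=1+\frac12+\dots+\frac1\ell$. By memorylessness $S_\ell=1$ for every $\ell$. Welfare with $n$ buyers is therefore $H_n$, and second price revenue with $N$ buyers is $H_N-1$. The accounting above loses nothing here.
\end{example}

\section{Preliminaries and Main Results}

\subsection{Multi-Stage Auctions.}

We use the model of~\cite{LP}. Buyer $i$ learns her value $v^i_k\ge0$ at the start of stage $k$. Buyers are independent of each other, and each $v^i_k$ has the same marginal distribution $X_k$ for all $i$. Every marginal has a density $f$, a cdf $F$, and an interval, possibly unbounded, as its support. It is \emph{MHR} if $h=f/(1-F)$ is non-decreasing on the support, and \emph{regular} if the virtual value $v-1/h(v)$ is.

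A mechanism maps the reports $\mathbf v_{\le k}$ made so far to allocation probabilities $x^i_k\ge 0$ with $\sum_i x^i_k\le1$ and to payments $p^i_k\in\mathbb R$. Payments are integrable, and the stage utility is $u^i_k=v^i_kx^i_k-p^i_k$.

\paragraph{Incentive Compatibility.}
A mechanism is \emph{periodic IC} if, after every history and for every value $v^i_k$, reporting $v^i_k$ maximizes the expectation of $\sum_{t\ge k}u^i_t$ when all other current and future reports are truthful. It is \emph{IC in a perfect Bayesian equilibrium} if the buyer also cannot gain by changing her own later reports.

\paragraph{Individual Rationality.}
A mechanism is \emph{ex-ante IR} if, under truthful reporting, that expectation is non-negative after every history and for every $v^i_k$. It is \emph{ex-post IR} if truthful reporting always gives $u^i_k\ge0$.

\subsection{Competition Complexity.}

We consider the two environments of~\cite{LP}.
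\begin{itemize}
\item[(A)] All stages are MHR and may be correlated. Mechanisms must be ex-ante IR.
\item[(B)] Stages are independent, one is regular, and the others are MHR. Mechanisms must be ex-post IR.
\end{itemize}
Let $\OPT_n$ be the supremum of the expected revenue of such periodic IC mechanisms with $n$ buyers. Let $\VCG_N$ be the expected revenue from a second price auction in every stage with $N$ buyers.

\begin{definition}
For $\alpha\in(0,1]$, the \emph{$\alpha$-approximate Competition Complexity} of an environment with $n$ buyers and $m$ stages is the least $c\ge0$ such that $\VCG_{n+c}\ge\alpha\,\OPT_n$ on all of its instances. The case $\alpha=1$ is the \emph{Competition Complexity}.
\end{definition}

Write $X_{r:\ell}$ for the $r$-th highest of $\ell$ independent samples from $X$, with $X_{2:1}=0$. The welfare, revenue and buyers' surplus of a second price auction with $\ell$ buyers are
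\[
W_\ell(X)=\E[X_{1:\ell}],\qquad R_\ell(X)=\E[X_{2:\ell}],\qquad S_\ell(X)=W_\ell(X)-R_\ell(X).
\]
We set $W_0=0$ and drop $X$ when it is clear. Thus $\VCG_N=\sum_kR_N(X_k)$, whatever the correlation across stages. Let $\Mye_n(X)$ be the optimal revenue of a Bayesian IC, interim IR auction for one item and $n$ independent buyers from $X$, with payments of either sign allowed~\cite{Myerson}.

\subsection{Upper bounds on $\OPT_n$.}

We use the same two benchmarks as~\cite{LP}, and prove them in Section~\ref{sec:opt}.

\begin{claim}\label{clm:welfare}
For ex-ante IR mechanisms, $\OPT_n\le\sum_k W_n(X_k)$.
\end{claim}

\begin{lemma}\label{lem:opt}
For independent stages, ex-post IR mechanisms and any stage $j$,
\[
\OPT_n\le \Mye_n(X_j)+\sum_{k\ne j}W_n(X_k).
\]
\end{lemma}

\subsection{Lower bounds on second price revenue.}

For $N\ge n\ge1$ define
\[
\rho(n,N)=\min\Big\{1,\ \frac{H_N-1}{H_n}\Big\}.
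\]
Second price revenue recovers this fraction of every term in the benchmarks. For the welfare terms, this is the heart of the matter.

\begin{theorem}\label{thm:mhr}
If $X$ is MHR and $N\ge n\ge 1$, then $R_N(X)\ge\rho(n,N)\,W_n(X)$.
\end{theorem}

For the regular stage of environment (B) we need, as~\cite{LP} does, the classical static theorem. It is the only result that we quote without proof.

\begin{theorem}[Bulow and Klemperer~\cite{BK}]\label{thm:bk}
If $X$ is regular and $n\ge1$, then $R_{n+1}(X)\ge\Mye_n(X)$.
\end{theorem}

\begin{corollary}\label{cor:reg}
If $X$ is regular and $N\ge n\ge1$, then $R_N(X)\ge\rho(n,N)\,\Mye_n(X)$.
\end{corollary}

Theorem~\ref{thm:mhr} and Corollary~\ref{cor:reg} are proved in Section~\ref{sec:vcg}.

\subsection{Putting the pieces together.}

Example~\ref{ex} is tight against welfare. Appendix~\ref{app:lower} shows that one more stage makes it tight against the optimal revenue.

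\begin{lemma}\label{lem:lower}
Let $m\ge2$, $N\ge n\ge1$ and $\epsilon>0$. Each of the environments (A) and (B) has an instance with independent stages in which $\VCG_N\le H_N-1+\epsilon$ and $\OPT_n\ge H_n-\epsilon$. The latter revenue is earned by a mechanism that is IC in a perfect Bayesian equilibrium.
\end{lemma}

\begin{theorem}\label{thm:main}
In each of the environments (A) and (B), the $\alpha$-approximate Competition Complexity is at most
\[
c_\alpha(n)=\min\{c\ge0:\ H_{n+c}-1\ge\alpha H_n\},
\]
with equality for every $m\ge2$. Moreover:
\begin{enumerate}
\item[(1)] $(e-1)n<c_1(n)\le3n$;
\item[(2)] $c_{1/e}(n)\le c_{1/2}(n)\le1$;
\item[(3)] $c_{1/3}(n)=0$ for $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (A), apply Theorem~\ref{thm:mhr} to each term of Claim~\ref{clm:welfare}. In (B), use Lemma~\ref{lem:opt} with $j$ the regular stage, and apply Corollary~\ref{cor:reg} to that stage and Theorem~\ref{thm:mhr} to the others. Either way $\VCG_N\ge\rho(n,N)\,\OPT_n$, so $c_\alpha(n)$ extra buyers suffice. If $n\le N<n+c_\alpha(n)$, then $H_N-1<\alpha H_n$, and Lemma~\ref{lem:lower} with a small $\epsilon$ gives $\VCG_N<\alpha\,\OPT_n$.

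For (1), splitting $H_{4n}-H_n$ into three blocks of $n$ terms shows that it is at least $\frac12+\frac13+\frac14>1$. Conversely, $H_N-H_n\ge1$ forces $N>en$, because $H_N-H_n<\ln(N/n)$ for $N>n$. For (2), $H_{n+1}-1=\sum_{\ell=1}^n\frac1{\ell+1}\ge\frac12H_n$. For (3), $1-1/H_n\ge1-1/H_2=\frac13$.
\end{proof}

This contains both main theorems of~\cite{LP}, Theorems~3 and~4 there.\footnote{Part (2) is stated in~\cite{LP} as ``is $1$'', which is the worst case over $n$: we have $c_{1/e}(n)=1$ for $n\le2$ and $c_{1/e}(n)=0$ for $n\ge3$.} Since $H_N-H_n\ge\ln\frac{N+1}{n+1}$, we also have $c_1(n)<(e-1)n+e$.

\subsection{Related Work}

\paragraph{Dynamic Auctions.}
The theorem, the model and the plan of comparing with a benchmark stage by stage are due to Liu and Psomas~\cite{LP}. They prove Lemma~\ref{lem:opt} by extending the duality framework of Cai, Devanur and Weinberg~\cite{CDW}. They note that it also follows from the characterization of optimal mechanisms by Ashlagi, Daskalakis and Haghpanah~\cite{ADH}. We need neither, only the standard device of treating future utility as a discount on the current payment. Our lower bounds adapt the entry fee of~\cite{LP} and the lottery of Papadimitriou, Pierrakos, Psomas and Rubinstein~\cite{PPPR}.

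\paragraph{Second Price Revenue versus Welfare.}
In~\cite{LP}, the inequality $R_{4n}\ge W_n$ is obtained by truncating the distribution, approximating its cumulative hazard by piecewise linear functions, evaluating the resulting integrals, and using that maxima of MHR samples are MHR.

The sharp threshold $H_N-H_n\ge1$ for $R_N\ge W_n$ is already known. It is a case of a stochastic ordering result of Lando, Arab and Oliveira~\cite{LAO} (see also~\cite[Corollary~5.1]{ALO}), which uses a concave change of variable and a crossing criterion for the increasing concave order. Beyhaghi, Cai, Feng, Li and Weinberg~\cite{BCFLW} obtain the tight Competition Complexity against welfare for all strongly regular distributions, through a three-interval comparison of order statistics and tail bounds. Both results are more general than our case $\alpha=1$. Our proof for MHR distributions needs no change of variable, no crossing analysis and no comparison with an extremal distribution, and it covers every $\alpha$.

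\paragraph{Order Statistics.}
Both parts of Lemma~\ref{lem:facts} below are classical. Part (a) is a standard recurrence~\cite{DN}, and it expresses the VCG principle that a buyer's utility is her marginal contribution to welfare. Part (b) goes back to Barlow and Proschan~\cite{BP} (see also Szech~\cite{Szech}). It appears in~\cite{LP} with essentially the proof given here, but is used there only for the $\frac13$ bound. Harmonic upper bounds on the growth of $W_\ell$, close to our inequality $W_n\ge H_nS_N$, appear in Babaioff, Blumrosen, Dughmi and Singer~\cite{BBDS}. Our contribution is to observe that summing (a) with the help of (b) proves all the guarantees, with the best constants.

\section{Upper Bounding the Optimal Revenue}\label{sec:opt}

In every stage, payments and utilities add up to the value allocated:
\begin{equation}\label{eq:split}
\sum_i\big(p^i_k+u^i_k\big)=\sum_i v^i_kx^i_k\le\max_i v^i_k.
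\end{equation}

\begin{proof}[Proof of Claim~\ref{clm:welfare}]
Sum~\eqref{eq:split} over $k$ and take expectations. By ex-ante IR at the first stage, each buyer's total expected utility is non-negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
We may assume that $W_n(X_k)<\infty$ for $k\neq j$. Let $C^i(\mathbf v_{\le j})$ be buyer $i$'s expected total utility in the stages after $j$, when the reports so far are $\mathbf v_{\le j}$ and all later reports are truthful. Because stages are independent, $C^i$ depends only on the reports and not on the true values behind them. By ex-post IR, $C^i\ge0$.

Fix $\mathbf v_{<j}$, and consider the one-shot auction for item $j$ with allocation $x^i_j$ and payment $p^i_j-C^i$. Its buyers are independent draws from $X_j$. A buyer's utility in it, for any report, equals her expected utility from stage $j$ onward in the dynamic mechanism. So the auction is Bayesian IC by periodic IC, and it is IR because $u^i_j+C^i\ge0$. Its revenue is therefore at most $\Mye_n(X_j)$. Averaging over $\mathbf v_{<j}$ gives
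\[
\E\Big[\sum_ip^i_j\Big]\le\Mye_n(X_j)+\sum_{k>j}\E\Big[\sum_iu^i_k\Big].
\]
Now add the expected payments of the other stages to both sides. By~\eqref{eq:split}, the payments and utilities of a stage $k>j$ together contribute at most $W_n(X_k)$. So do the payments of a stage $k<j$, since $u^i_k\ge0$.
\end{proof}

\section{Lower Bounding the Revenue of VCG}\label{sec:vcg}

\subsection{MHR stages: Proof of Theorem~\ref{thm:mhr}}

Let $X$ be MHR, and let $I$ be the interior of its support. The hazard rate is positive on $I$, since if it vanished at a point of $I$ there would be no mass below that point. Hence the tail of $X$ decays at least exponentially, and every $W_\ell$ is finite.

\begin{lemma}\label{lem:facts}
For all $\ell\ge1$: \textup{(a)} $W_\ell-W_{\ell-1}=S_\ell/\ell$, and \textup{(b)} $S_\ell\ge S_{\ell+1}$.
\end{lemma}

\begin{proof}
A point $x\ge0$ lies in $[X_{2:\ell},X_{1:\ell})$ if and only if exactly one sample exceeds it. Hence, with $F^0=1$,
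\begin{equation}\label{eq:S}
S_\ell=\int_0^\infty \ell\,F(x)^{\ell-1}\big(1-F(x)\big)\,dx .
\end{equation}
Since $W_\ell=\int_0^\infty(1-F^\ell)\,dx$, this gives (a).

On $I$ we have $1-F=f/h$, and $\ell F^{\ell-1}f$ is the density of $X_{1:\ell}$. So the part of~\eqref{eq:S} over $I$ equals $\E[1/h(X_{1:\ell})]$. This is non-increasing in $\ell$, because a further sample can only raise the maximum and $h$ is non-decreasing. The rest of the integral is zero for $\ell\ge2$ and non-negative for $\ell=1$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
By Lemma~\ref{lem:facts},
\[
R_N=W_N-S_N=W_n+\sum_{\ell=n+1}^N\frac{S_\ell}{\ell}-S_N\ \ge\ W_n+(H_N-H_n-1)\,S_N .
\]
If $H_N-1\ge H_n$, we are done. Otherwise the coefficient of $S_N$ is negative. The same lemma gives $W_n=\sum_{\ell=1}^nS_\ell/\ell\ge H_nS_N$, so
\[
R_N\ge W_n+(H_N-H_n-1)\frac{W_n}{H_n}=\frac{H_N-1}{H_n}\,W_n. \qedhere
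\]
\end{proof}

\subsection{The regular stage: Proof of Corollary~\ref{cor:reg}}

\begin{proof}
If $N>n$, then $R_N\ge R_{n+1}\ge\Mye_n$ by Theorem~\ref{thm:bk}. If $N=n=1$, then $\rho=0$. Let $N=n\ge2$. In any auction for $n$ buyers, the seller can remove the buyer with the smallest expected payment and simulate her bid. This shows that $\Mye_{n-1}\ge(1-\frac1n)\Mye_n$. By Theorem~\ref{thm:bk} and $H_n\le n$, we get $R_n\ge\Mye_{n-1}\ge(1-1/H_n)\Mye_n$.
\end{proof}

\appendix

\section{Matching Lower Bounds on the Competition Complexity}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
In both instances one stage is exponential with mean $1$. There $h=1$, so $S_\ell=1$, $W_n=H_n$ and $R_N=H_N-1$ by Lemma~\ref{lem:facts} and its proof. A second stage, nearly worthless to VCG, lets the seller collect the buyers' surplus.

Let $\delta=\epsilon/(2N+m)$, and let all stages be independent. Stages $3,\dots,m$ are uniform on $[0,\delta]$. Our mechanisms allocate and charge nothing in them, and each adds at most $\delta$ to $\VCG_N$.

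\medskip\noindent\emph{Environment (A).}
Let $X_1$ be uniform on $[0,\delta]$ and let $X_2$ be exponential. Then $\VCG_N\le H_N-1+\epsilon$.

In stage $1$, ignore the reports, keep the item, and charge every buyer $1/n$. In stage $2$, run a second price auction. Truthful reporting is optimal throughout. Each buyer expects utility $S_n/n=1/n$ from stage $2$, so the mechanism is ex-ante IR. Its revenue is $1+(H_n-1)=H_n$.

\medskip\noindent\emph{Environment (B).}
Let $X_1$ be exponential, and let $\Pr[X_2>y]=(\delta/y)^\beta$ for $y\ge\delta$, where $\beta>1$. The virtual value of $X_2$ is $(1-1/\beta)y$, so $X_2$ is regular. Its mean $L=\beta\delta/(\beta-1)$ tends to infinity as $\beta\downarrow1$. For every $\beta$, a union bound over pairs of buyers gives
\[
R_N(X_2)\le\int_0^\infty\min\{1,(N\delta/y)^2\}\,dy=2N\delta ,
\]
so $\VCG_N\le H_N-1+\epsilon$.

In stage $1$, let $b\ge b'$ be the two highest bids, with $b'=0$ if $n=1$, and put $r=\min\{b-b',L\}$. The highest bidder wins and pays $b'+r$. In stage $2$ the reports are ignored, and she receives the item for free with probability $r/L$.

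This lottery is worth exactly $r$ to her in expectation.\footnote{The mechanism in~\cite[Appendix~C]{LP} returns the whole winning bid through the lottery. For $n\ge2$ that makes winning free and overbidding profitable, which is why we return only $r$.} So for all bids, every buyer's expected total utility is the same as in a second price auction for item $1$, and no plan of misreports is profitable. The mechanism is ex-post IR because $b'+r\le b$. By monotone convergence, its revenue $\E[\min\{b,\,b'+L\}]$ tends to $\E[b]=H_n$ as $L\to\infty$. It therefore exceeds $H_n-\epsilon$ when $\beta$ is close enough to $1$.
\end{proof}

If bounded supports are wanted, condition the two unbounded distributions on $[0,V]$, and recompute the fee $S_n/n$ and the mean $L$. The exponential hazard rate becomes $1/(1-e^{y-V})$. The virtual value of $X_2$ in (B) becomes $(1-1/\beta)y+(\delta/V)^\beta/f(y)$, where $f$ is its original, decreasing density. Both are increasing in $y$, and all the revenues above converge as $V\to\infty$.

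\end{document}
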